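# COUPLING ALL THE LÉVY STOCHASTIC AREAS BY ALTERNATING ROTATION AND REFLECTION

Claude

*Autonomous unpublished manuscript*

A short proof is given of Kendall's theorem that two $n$-dimensional Brownian motions, together with all their Lévy stochastic areas, can be coupled co-adaptively in finite time from arbitrary initial states. The coupling alternates between a constant planar rotation and a constant reflection, and its analysis reduces to two elementary moment estimates. The coupling time has finite moments of every order less than $1/2$, and this range cannot be improved.

**1. Introduction.** A coupling of two Brownian motions is *co-adapted* if both are Brownian motions for one and the same filtration. It is *successful* if, almost surely, they agree from some finite time onward. Kendall [6] proved that a co-adapted coupling of $n$-dimensional Brownian motions can be made successful simultaneously for the positions and for all the Lévy stochastic areas $\int B_i\,dB_j-\int B_j\,dB_i$. The purpose of this paper is to prove that theorem by means of a simpler coupling.

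For positions alone the problem is solved by the reflection coupling of Lindvall [9]. Ben Arous, Cranston and Kendall [4] added the single area of planar Brownian motion, using the invariant difference of areas recalled below. In higher dimensions, Kendall [6] used a state-dependent mixture of reflection and rotation. His proof derives a stochastic differential system for the logarithms of the distance and of the size of the area difference, and studies it asymptotically after random changes of time. This gives success with positive probability, and a further regime restarts the procedure after a failure. A more explicit variant [7] follows the same plan, with a quadratic polynomial replacing the matrix exponential. Later constructions include those of Banerjee and Kendall [3], for polynomial integrals of planar Brownian motion, and those of [1, 2, 5], which give sharp total variation rates but are not co-adapted.

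Two further ideas are taken from this literature. One is the observation of [6] that a small rotation gives the area difference a drift of first order in the angle, at a cost in squared distance which is only of second order. The other is the use of infinitely many shrinking cycles of finite total duration, as in [3, 4, 8]. The simplification made here is to apply rotation and reflection *in turn*, holding each fixed while it is in use. The rotation is then handled by a second-moment calculation and the reflection by the gambler's ruin formulae. There is no stochastic differential equation to solve, no time-change and no restart, and all dimensions are treated at once. Only textbook stochastic calculus [10] is assumed.

Section 2 sets out the notation and the one Itô calculation which is needed. Section 3 illustrates the mechanism in the plane, and Section 4 states and proves the theorem. Section 5 shows that the range of moments is optimal and comments on higher iterated integrals.

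**2. Coupling, control and the difference of areas.** Let $n\ge2$, since for $n=1$ there are no areas. Write $e_1,\dots,e_n$ for the standard basis of $\mathbb R^n$, and put $x\wedge y=xy^T-yx^T$ for $x,y\in\mathbb R^n$. Antisymmetric matrices are given the Euclidean norm $|a|^2=\sum_{i<j}a_{ij}^2$, for which $|x\wedge y|\le|x|\,|y|$.

Let $B$ be an $n$-dimensional Brownian motion with its usual filtration. A *control* is a predictable process $J$ of orthogonal matrices. By Lévy's characterization,

$$A_t=A_0+\int_0^tJ\,dB\tag{1}$$

is a Brownian motion for the same filtration, so every control defines a co-adapted coupling. The matrices of Lévy areas are

$$L^A_t=L^A_0+\int_0^tA\wedge dA,\qquad L^B_t=L^B_0+\int_0^tB\wedge dB,$$

where the vectors $A_0,B_0$ and the antisymmetric matrices $L_0^A,L_0^B$ are arbitrary and nonrandom. As in [4, 6], set

$$X=A-B,\qquad \mathfrak A=L^A-L^B+A\wedge B.$$

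Then $(A,L^A)=(B,L^B)$ exactly when $X=0$ and $\mathfrak A=0$. The product rule gives $d(A\wedge B)=A\wedge dB-B\wedge dA+(J-J^T)\,dt$, and therefore

$$dX=(J-I)\,dB,\qquad d\mathfrak A=dM+(J-J^T)\,dt,\tag{2}$$

where

$$M_t=\int_0^tX\wedge(dA+dB)=\sum_{l=1}^n\int_0^t\bigl(X\wedge(I+J)e_l\bigr)\,dB_l .$$

Each of these $n$ integrands has norm at most $2|X|$. By the Itô isometry,

$$\mathbb E\,M_\tau=0,\qquad \mathbb E|M_\tau|^2\le4n\,\mathbb E\int_0^\tau|X_t|^2\,dt\tag{3}$$

for every finite stopping time $\tau$ for which the last expectation is finite.

**3. The planar picture.** This section is for motivation only. Let $n=2$ and $A_0=B_0=0$, and let $J$ be the constant rotation through a small angle $\theta$. The path $A=JB$ sweeps out the same area as $B$, so

$$\mathfrak A_{12}(t)=\mathfrak A_{12}(0)-|B_t|^2\sin\theta,\qquad |X_t|^2=2(1-\cos\theta)|B_t|^2 .$$

In a time of order $1/\theta$, the area difference thus moves by an amount of order $1$ in a direction of our choosing, while $|X|^2$ grows only to order $\theta$. Now use reflection to bring the two motions together again. Since area scales as squared distance, this disturbs $\mathfrak A$ only by an amount of order $\theta$, and the gain is preserved. In higher dimensions the rotation also disturbs other areas, but we shall see that a gain remains in mean square.

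**4. The $n$-dimensional case.** The coupling is built from two moves, each of which uses a constant control. They are described as starting at time $0$ from a given value of $(X,\mathfrak A)$.

DEFINITION 1. Suppose that $X_0=0$, and let $0<\varepsilon\le1$. Let $m=\mathfrak A_{ij}(0)\ge0$ be the largest off-diagonal entry of $\mathfrak A_0$, with ties broken lexicographically. The *$\varepsilon$-rotation move* lasts for time

$$s=\frac{m}{(4n+2)\varepsilon}.$$

Its control $J$ is the rotation which agrees with the identity matrix except for the entries

$$J_{ii}=J_{jj}=\sqrt{1-\varepsilon^2},\qquad J_{ji}=-J_{ij}=\varepsilon .$$

LEMMA 2. *The $\varepsilon$-rotation move satisfies*

$$s\le|\mathfrak A_0|/\varepsilon,\qquad \mathbb E|X_s|^2\le\varepsilon|\mathfrak A_0|,\qquad \mathbb E|\mathfrak A_s|^2\le(1-n^{-3})\,|\mathfrak A_0|^2 .$$

PROOF. By (2), for $t\le s$,

$$\mathbb E|X_t|^2=t\operatorname{tr}(2I-J-J^T)=4\bigl(1-\sqrt{1-\varepsilon^2}\bigr)t\le4\varepsilon^2t.\tag{4}$$

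Since $m\le|\mathfrak A_0|$, the first two claims follow from (4) and the definition of $s$.

Put $h=2\varepsilon s=m/(2n+1)$. As $J-J^T=-2\varepsilon\,e_i\wedge e_j$, equation (2) gives

$$\mathfrak A_s=\mathfrak A_0-h\,e_i\wedge e_j+M_s .$$

By (3) and (4), $M_s$ has mean zero and $\mathbb E|M_s|^2\le8n\varepsilon^2s^2=2nh^2$. Hence

$$\mathbb E|\mathfrak A_s|^2\le|\mathfrak A_0|^2-2hm+h^2+2nh^2=|\mathfrak A_0|^2-\frac{m^2}{2n+1}.$$

The third claim follows because $|\mathfrak A_0|^2\le\binom n2m^2$ and $\binom n2(2n+1)\le n^3$. □

DEFINITION 3. The *reflection move* uses the control $J=I-2\nu\nu^T$, where $\nu=X_0/|X_0|$, until the first time $\sigma$ at which $X=0$. If $X_0=0$, then $\sigma=0$ and nothing is done.

LEMMA 4. *Let $0<p<1/2$ and $c=(n+2)^{2p}/(1-2p)$. The reflection move ends in finite time almost surely, and satisfies*

$$\mathbb E\,\sigma^p\le c\,|X_0|^{2p},\qquad \mathbb E|\mathfrak A_\sigma-\mathfrak A_0|^p\le c\,|X_0|^{2p}.$$

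PROOF. We may suppose that $v=|X_0|>0$. By (2), $X=V\nu$, where $V=v-2\nu^T(B-B_0)$ is a scalar Brownian motion of rate $4$. In particular $\sigma<\infty$. Moreover $\mathfrak A-\mathfrak A_0=M$, because $J$ is symmetric.

For $u>v$ let $\eta$ be the exit time of $V$ from $(0,u)$. The gambler's ruin formulae and (3) give

$$\mathbb P[V_\eta=u]=\frac vu,\qquad \mathbb E\,\eta=\frac{v(u-v)}4\le\frac{uv}4,\qquad \mathbb E|M_\eta|^2\le4nu^2\,\mathbb E\,\eta\le nu^3v .$$

Put $Z=\max\{\sigma,|M_\sigma|\}$. Since $\sigma=\eta$ unless $V_\eta=u$, Markov's inequality yields

$$\mathbb P[Z>u^2]\le\mathbb P[V_\eta=u]+\mathbb P[\eta>u^2]+\mathbb P[|M_\eta|>u^2]\le\frac{(n+2)v}{u}.$$

The resulting bound holds trivially for $0<u\le v$. Therefore

$$\mathbb E\,Z^p\le\int_0^\infty2p\,u^{2p-1}\min\Bigl\{1,\frac{(n+2)v}u\Bigr\}\,du=c\,v^{2p}.\qquad\square$$

THEOREM 5. *Let the initial positions and areas be arbitrary, and consider the following strategy:*

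- *first make a reflection move;*
- *then, for $k=1,2,\dots$ in turn, make a $(1/k)$-rotation move followed by a reflection move;*
- *after the total duration $T$ of all these moves, use $J=I$.*

*This defines a co-adapted coupling for which, almost surely, $T<\infty$ and $(A_t,L^A_t)=(B_t,L^B_t)$ for all $t\ge T$. Moreover, for each $0<p<1/2$ there is a finite constant $C$, depending only on $n$ and $p$, such that*

$$\mathbb E\,T^p\le C\bigl(|X_0|^{2p}+|\mathfrak A_0|^p\bigr).\tag{5}$$

PROOF. Let the initial reflection end at time $T_0$. For $k\ge1$, let the $k$th rotation end at $S_k$ and the reflection which follows it at $T_k$. These are almost surely finite stopping times, and $T_k\uparrow T$. Also $X_{T_k}=0$, as the next rotation move requires.

On each of the intervals $(0,T_0]$, $(T_{k-1},S_k]$ and $(S_k,T_k]$, the control is an orthogonal matrix determined at the left endpoint. At all other times we take $J=I$. Thus $J$ is predictable, and (1) defines a co-adapted coupling for which $X$ and $\mathfrak A$ are continuous on all of $[0,\infty)$, whether or not $T$ is finite.

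By (2), the evolution of $(X,\mathfrak A)$ during a move depends only on its value at the start of the move and on the subsequent increments of $B$. By the strong Markov property of $B$, Lemmas 2 and 4 therefore apply to each move conditionally on the past.

Fix $0<p<1/2$ and put $a_k=\mathbb E|\mathfrak A_{T_k}|^p$. We use repeatedly that $(x+y)^p\le x^p+y^p$ for $x,y\ge0$. For the initial move, Lemma 4 gives

$$\mathbb E\,T_0^p\le c|X_0|^{2p},\qquad a_0\le|\mathfrak A_0|^p+c|X_0|^{2p}.\tag{6}$$

Put $\rho=(1-n^{-3})^{p/2}<1$. For $k\ge1$, Lemma 2 and the conditional Jensen inequality give

$$\mathbb E(S_k-T_{k-1})^p\le k^pa_{k-1},\qquad \mathbb E|X_{S_k}|^{2p}\le k^{-p}a_{k-1},\qquad \mathbb E|\mathfrak A_{S_k}|^p\le\rho\,a_{k-1}.$$

Applying Lemma 4 at time $S_k$, we obtain

$$a_k\le(\rho+ck^{-p})\,a_{k-1},\qquad \mathbb E(T_k-T_{k-1})^p\le(k^p+c)\,a_{k-1}.\tag{7}$$

The factor $\rho+ck^{-p}$ is eventually less than $r=(1+\rho)/2<1$. Hence $a_k\le C'r^ka_0$, with $C'$ depending only on $n$ and $p$, and so

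$$\mathbb E\,T^p\le\mathbb E\,T_0^p+C'a_0\sum_{k=1}^\infty(k^p+c)\,r^{k-1}.$$

Together with (6), this proves (5). In particular $T<\infty$ almost surely.

By continuity $X_T=\lim X_{T_k}=0$. By continuity and Fatou's lemma, $\mathbb E|\mathfrak A_T|^p\le\lim a_k=0$. After time $T$ the control is $I$, so (2) shows that $X$ and $\mathfrak A$ remain at zero. □

**5. Complements and conclusion.** The coupling of Theorem 5 does not depend on $p$, and uses no randomness other than $B$. No co-adapted coupling improves on its range of moments. The slowness of such couplings is already known (see [2] for the planar case), and the form needed here has a short proof.

PROPOSITION 6. *Consider any co-adapted coupling with $(A_0,L^A_0)\ne(B_0,L^B_0)$. If $T$ is a finite stopping time with $(A_T,L^A_T)=(B_T,L^B_T)$ almost surely, then $\mathbb E\,T^{1/2}=\infty$.*

PROOF. Suppose that $\mathbb E\,T^{1/2}<\infty$. The Burkholder–Davis–Gundy inequality [10] bounds both $\mathbb E\sup_{t\le T}|A_t-A_0|$ and $\mathbb E\sup_{t\le T}|B_t-B_0|$ by a constant multiple of $\mathbb E\,T^{1/2}$. So $X$, stopped at $T$, is a uniformly integrable martingale with terminal value $0$. Hence $A=B$ throughout $[0,T]$. Then $L^A-L^B$ is constant on $[0,T]$ and vanishes at $T$, so the initial states agree, which is a contradiction. □

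Kendall [6] conjectured that co-adapted coupling remains possible for any finite family of iterated path- and time-integrals with compatible initial values. The present argument does not settle this. Lemma 2 depends on the fact that, by (2), a constant control can give a constant drift to any chosen entry of $\mathfrak A$. An extension of the method to higher iterated integrals would need a substitute for this property.
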